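\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newcommand{\proof}{\noindent{\scshape Proof.\ }}
\newcommand{\eproof}{\hfill\rule{0.5em}{0.5em}\medskip}
\newcommand{\ir}{\mathrm{i}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\eptl}{\mathsf{EPTL}}
\newcommand{\rP}{\mathsf{P}}
\newcommand{\rW}{\mathsf{W}}
\newcommand{\rH}{\mathsf{H}}
\newcommand{\rI}{\mathsf{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rea}{Re}

\title{\bf Classification of modular invariant operator algebras\\ over the periodic Temperley--Lieb algebra}
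\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the modular invariant algebras of bulk connectivity operators, for every complex value of the loop weight $\beta$. An operator algebra is a family of finite-dimensional modules over the periodic Temperley--Lieb algebras, with an associative and commutative fusion product and non-degenerate two-point functions. We prove that an operator algebra with a unique vacuum and a modular invariant torus partition function is the height model of a finite graph. Neither unitarity, nor semisimplicity, nor rationality is assumed. This extends the A-D-E classification to arbitrary loop weights, and shows that such an algebra exists if and only if $\beta$ is a totally real algebraic integer.

We also solve the modular bootstrap for the conformal characters of the standard modules, for all couplings outside one explicit sequence. The multiplicities of the diagonal operators determine all the others. In particular, the spectra of the O($n$) and Potts models are the only modular invariant completions of their diagonal parts, and integer multiplicities force $\beta$ to be an algebraic integer.
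\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%

Critical loop models describe polymers, percolation hulls and spin interfaces in two dimensions. Their observables are built from connectivity operators, which create strands or modify the weight of the loops around them. In the bulk, these operators transform in modules over the enlarged periodic Temperley--Lieb algebra $\eptl_N(\beta)$ \cite{GL}. In \cite{IMD24}, Ikhlef and Morin-Duchesne identified the determination of a consistent algebra of these operators as the main open problem of the subject, and computed fusion rules as a step towards it. Fusion has since been defined as an associative bifunctor \cite{IMD25}, and the resulting category is braided \cite{I26a}. Fusion rules, however, only say which products are allowed. An operator algebra is a choice of modules, with multiplicities, and of a product among them that is consistent on the sphere and on the torus.
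\medskip

For the minimal models, the corresponding problem is solved by the A-D-E classification \cite{CIZ,KL}. Its solutions are realised by Pasquier's height models \cite{Pa}, whose Temperley--Lieb structure is analysed in \cite{IMD26,I26b}. Much less is known for other loop weights. Three- and four-point structure constants have recently been obtained \cite{ACJ,RJS}, but it is argued in \cite{Ri} that they do not come from an ordinary operator product expansion. As pointed out in \cite{RJS}, even the spectrum has so far been derived only from lattice models, and not from modular invariance. The methods of the rational case do not apply, since the modules over $\eptl_N(\beta)$ come in continuous families and are not all semisimple.
\medskip

In this paper, we determine all the consistent operator algebras with ordinary, finite multiplicities. The definitions are given in Section~\ref{sec:defs}. In short, an operator algebra $\rP$ has a finite-dimensional space $\rP(N)$ of operators with $N$ legs, and a product for every diagram on a disc with holes. We write $f$ for the map that surrounds an operator of $\rP(0)$ by a loop. The vacuum is \emph{unique} if the multiples of the identity operator are the only solutions of $fu=\beta u$. This implies that $\rP$ is \emph{simple}, which is all that we shall need. For
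\begin{equation}\label{eq:beta}
\beta=-q-q^{-1},\qquad q=e^{-\ir\pi b^2},\qquad c=1-6(b^{-1}-b)^2,\qquad \Rea b^2>0,
\end{equation}
each standard module $\rW_{k,x}$ has a conformal character $\chi_{k,x}$ of central charge $c$, and $\rP$ has a partition function $Z_\rP=\sum n(k,x)\chi_{k,x}$. Finally, a \emph{height model} $\rH_{A,d}$ is specified by the adjacency matrix $A$ of a finite connected graph, and by a vector $d$ with no zero entry such that $Ad=\beta d$.

\begin{Theorem}\label{thm:main}
Let $\beta\in\Cb$, and let $\rP$ be a simple operator algebra with loop weight $\beta$. The following are equivalent:
\begin{itemize}
\item[\rm(i)] $\rP$ is isomorphic to a height model $\rH_{A,d}$;
\item[\rm(ii)] the amplitudes of $\rP$ extend consistently to all compact oriented surfaces;
\item[\rm(iii)] $\dim\rP(N)=\tr_{\rP(0)}f^N$ for all $N\ge0$.
\end{itemize}
If $b$ is as in \eqref{eq:beta} and $4/b^2\notin\Zb$, they are also equivalent to:
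\begin{itemize}
\item[\rm(iv)] $Z_\rP(\tau)$ converges absolutely for all $\tau$ and is modular invariant.
\end{itemize}
The pair $(A,d)$ is determined by $\rP$, up to relabelling the vertices and changing $d$ to $-d$.
\end{Theorem}

Condition (iii) is the most elementary lattice form of modular invariance: it computes in two ways the weight of a torus with $N$ parallel loops. Its equivalence with (iv) rests on our second result, which involves no product and allows complex multiplicities.

\begin{Theorem}\label{thm:spectra}
Let $\Rea b^2>0$ and $4/b^2\notin\Zb$. The partition function of an admissible spectrum is modular invariant if and only if, for all $k>0$ and all $x$ with $x^{2k}=1$,
\begin{equation}\label{eq:mult}
n(k,x)=\frac1{2k}\sum_{j=1}^{2k}x^{-j}\,G\big(\gcd(2k,j)\big),
\qquad\text{where}\qquad
G(j)=\sum_y n(0,y)\,(y^j+y^{-j}).
\end{equation}
\end{Theorem}

Multiplicities of this form are those found for the O($n$) and Potts models by Di Francesco, Saleur and Zuber \cite{DSZ} and by Read and Saleur \cite{RS}, and their modular invariance is well known. The new statement is that there are no other solutions. The two theorems decide for which loop weights a consistent theory exists. We recall that an algebraic integer is totally real if all its Galois conjugates are real.

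\begin{Theorem}\label{thm:arith}
{\rm(a)} A simple operator algebra satisfying {\rm(iii)} exists if and only if $\beta$ is a totally real algebraic integer. It can then be chosen with a unique vacuum.

\noindent{\rm(b)} For $4/b^2\notin\Zb$, a modular invariant admissible spectrum with integer multiplicities and with $n(0,-q)\ne0$ exists if and only if $\beta$ is an algebraic integer. It can then be chosen with non-negative multiplicities and $n(0,-q)=1$.
\end{Theorem}

Thus the loop models with generic weight, whose multiplicities are interpreted in Deligne categories \cite{BR}, admit no alternative description by a simple, modular invariant operator algebra in the ordinary sense. Such algebras do exist for a countable dense set of real loop weights, which contains those of the minimal models and infinitely many with irrational $b^2$.
\medskip

The height models are due to Pasquier \cite{Pa}, see also \cite{Ko}, and in the language of planar algebras to Jones \cite{Jo2}. The content of Theorem~\ref{thm:main} is that they exhaust the solutions. Two earlier results are close in spirit. Kong and Runkel \cite{KR} showed that, in a modular tensor category, modular invariance of an algebra is a condition on its dimension. Etingof and Ostrik \cite{EO} described the finite semisimple module categories of quantum $SL(2)$ by graphs with bilinear forms, and our last step, in Section~\ref{sec:recon}, is a variant of their argument. Both works assume semisimplicity and finiteness. Here these are the main points to be proved, and we deduce them from the growth of $\dim\rP(N)$. We borrow the idea of viewing tensor powers as a recurrent random walk from \cite{LTV}. Related Perron--Frobenius arguments, for finitely many indecomposable objects, appear in \cite{KMMZ}.
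\medskip

The paper is organised as follows. Section~\ref{sec:defs} defines operator algebras, height models and spectra. Theorem~\ref{thm:spectra} is proved in Section~\ref{sec:spectra}, with one analytic statement deferred to Appendix~\ref{app:indep}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:class}. Section~\ref{sec:weights} contains the proof of Theorem~\ref{thm:arith} and some examples, and Section~\ref{sec:concl} some closing remarks.

%%%%%%%%%%%%%%%%%%%%
\section{Operator algebras and their spectra}\label{sec:defs}
%%%%%%%%%%%%%%%%%%%%

In this section, we recall the standard modules, define operator algebras, construct the height models, and attach a partition function to each operator algebra. All vector spaces are complex.

\subsection{Families of modules}

Consider the diagrams of non-intersecting curves on an annulus with $N'$ inner and $N$ outer nodes. They are composed by concatenation, each contractible loop being replaced by a factor $\beta$. The diagrams with $N=N'$ span $\eptl_N(\beta)$. For $N>0$ this algebra contains the rotation $\Omega$ by one node, whereas $\eptl_0(\beta)=\Cb[f]$, where $f$ is the non-contractible loop. A \emph{family} is a sequence of spaces $\rP(N)$, $N\ge0$, on which the diagrams act as maps $\rP(N')\to\rP(N)$, compatibly with composition \cite{GL,IMD25}. We allow both parities of $N$ in one family.
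\medskip

The standard modules $\rW_{k,x}(N)$, with $k\in\frac12\Zb_{\ge0}$ and $x\in\Cb^\times$, form families \cite{GL}. We use the conventions of \cite{IMD24}. The module $\rW_{k,x}(N)$ vanishes unless $N-2k\in2\Zb_{\ge0}$. Its basis consists of the link states on a disc in which $2k$ nodes are tied by defects to a marked point. For $k>0$, joining two defects gives zero, and a defect crossing a fixed dashed line gives a factor $x^{\pm1}$, the sign being such that $\Omega$ acts by $x$ on the one-dimensional module $\rW_{k,x}(2k)$. For $k=0$, a loop around the marked point has weight $x+x^{-1}$, so we identify the labels $(0,x)$ and $(0,x^{-1})$. The element $\Omega^N$ acts on $\rW_{k,x}(N)$ by $x^{2k}$.

\subsection{Definition of an operator algebra}

A \emph{tangle} is a disc with $n\ge0$ numbered holes, on which non-intersecting curves are drawn. Each boundary circle carries a reference point and a number of nodes, and the curves are either closed or join the nodes in pairs. An \emph{operator algebra} with loop weight $\beta$ consists of finite-dimensional spaces $\rP(N)$ with $\rP(0)\neq0$, a linear form $\varepsilon$ on $\rP(0)$, and a linear map
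\begin{equation}
\rP_T:\ \rP(N_1)\otimes\dots\otimes\rP(N_n)\to\rP(N)
\end{equation}
for each tangle $T$ with $N_1,\dots,N_n$ nodes on its holes and $N$ outer nodes. We require the following.
\begin{itemize}
\item[(A1)] The map $\rP_T$ is invariant under orientation-preserving homeomorphisms of $T$. Renumbering the holes permutes the arguments, inserting a tangle in a hole composes the maps, and the identity diagram on the annulus acts as the identity.
\item[(A2)] A loop bounding an empty disc may be replaced by a factor $\beta$.
\item[(A3)] For $N=0$, the amplitude $\varepsilon\circ\rP_T$ depends only on the diagram on the sphere obtained by capping the outer boundary of $T$.
\item[(A4)] The sphere with two holes joined by $N$ parallel curves gives a non-degenerate form on $\rP(N)$.
\end{itemize}

Axiom (A1) says that $\rP$ is an unshaded planar algebra \cite{Jo1}. The tangles with one hole make $\rP$ a family with $\Omega^N=1$, so that the spins are integers. Those with two holes define a product on the fusion \cite{IMD25} of $\rP$ with itself, and (A1) expresses its commutativity and associativity. The empty disc gives the identity operator $1\in\rP(0)$, which satisfies $f\cdot1=\beta\cdot 1$. These axioms alone have many solutions. For instance, the invariants in $(\Cb^n)^{\otimes N}$ of any closed subgroup of the compact group O($n$) form one, with $\beta=n$.
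\medskip

An \emph{ideal} is a sequence of subspaces $\rI(N)\subseteq\rP(N)$ such that $\rP_T$ takes its value in $\rI$ whenever one of its arguments lies in $\rI$. We call $\rP$ \emph{simple} if its only ideals are $0$ and $\rP$.

\begin{Proposition}\label{prop:vacuum}
If the kernel of $f-\beta$ on $\rP(0)$ is spanned by $1$, then $\rP$ is simple.
\end{Proposition}
\proof Let $\rI$ be a non-zero ideal. By (A4), $\varepsilon$ does not vanish on $\rI(0)$. On the sphere, a loop around a single hole bounds an empty disc, so $\varepsilon\circ(f-\beta)=0$. Hence $f-\beta$ is not surjective on $\rI(0)$, and has a kernel there. It follows that $1\in\rI(0)$, and $\rI=\rP$.
\eproof

Condition (ii) of Theorem~\ref{thm:main} means that the maps $\rP_T$ extend to diagrams on all compact oriented surfaces with incoming and outgoing boundary circles. The extension must be invariant under orientation-preserving homeomorphisms, and gluing an outgoing circle to an incoming one must contract the corresponding indices.

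\subsection{The height models}\label{sec:height}

Let $A$ be a symmetric matrix with non-negative integer entries, indexed by a finite non-empty set $V$. We view it as a graph with $A_{ij}$ edges between $i$ and $j$, including $A_{ii}$ edges from $i$ to itself, and assume that this graph is connected. Let $d\in(\Cb^\times)^V$ satisfy $Ad=\beta d$, and fix square roots $\sqrt{d_i}$. The space $\rH_{A,d}(N)$ has for basis the closed walks of length $N$. For $N=0$, these are the vertices $|i\rangle$.
\medskip

Cutting a surface along the curves of a diagram divides it into faces. A \emph{configuration} assigns a vertex $i(F)$ to each face $F$, and to each curve an edge joining the vertices on its two sides. Its weight is
\begin{equation}\label{eq:weight}
\prod_F\Big(\sqrt{d_{i(F)}}\Big)^{2\chi(F)-\ell(F)},
\end{equation}
where $\chi(F)$ is the Euler characteristic, and $\ell(F)$ counts the boundary intervals between consecutive nodes that belong to $F$. A circle without nodes does not contribute to $\ell(F)$. A configuration induces a closed walk on each boundary circle, read from the reference point, along the boundary orientation for outgoing circles and against it for incoming ones. The matrix element of a diagram is the sum of the weights of the configurations with given boundary walks.
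\medskip

Gluing two intervals lowers $\chi$ by one and $\ell$ by two, and gluing two circles without nodes changes neither. The weights are therefore multiplicative under gluing, which proves (A1) and condition (ii). A contractible loop in a face of height $i$ contributes $\sum_jA_{ij}d_j/d_i=\beta$, which is (A2). The cap gives $\varepsilon(|i\rangle)=d_i$, and (A3) follows. The two-point form pairs each walk with its reverse, which gives (A4).

In the basis $|i\rangle$, the matrix of $f$ is $A$. The elements $p_i=d_i|i\rangle$ are the primitive idempotents of the commutative algebra $\rH_{A,d}(0)$, and
\begin{equation}\label{eq:invariants}
f\,p_j=\sum_i A_{ij}\frac{d_j}{d_i}\,p_i,\qquad \varepsilon(p_i)=d_i^2 .
\end{equation}
By (A4), a non-zero ideal meets $\rH_{A,d}(0)$, so it contains some $p_j$. By \eqref{eq:invariants} and connectedness it contains them all. Thus $\rH_{A,d}$ is simple. Its vacuum is unique precisely when $\beta$ is a simple eigenvalue of $A$.

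\subsection{Spectra and partition functions}

A \emph{spectrum} is a collection of complex numbers $n(k,x)$, such that $n(0,x)$ is non-zero for finitely many $x$, and $n(k,x)=0$ for $k>0$ unless $x^{2k}=1$. A family need not be a direct sum of standard modules, but it always has a spectrum in the following sense.

\begin{Proposition}\label{prop:spectrum}
Let $\rP$ be a family of finite-dimensional modules with $\Omega^N=1$. There is a unique spectrum such that
\begin{equation}\label{eq:traces}
\tr_{\rP(N)}T=\sum_{k,x}n(k,x)\,\tr_{\rW_{k,x}(N)}T\qquad\text{for all }N\ge0\text{ and }T\in\eptl_N(\beta),
\end{equation}
and its multiplicities are integers.
\end{Proposition}
\proof For $N=0$, $n(0,x)$ must be the algebraic multiplicity of the eigenvalue $x+x^{-1}$ of $f$. Let $N>0$, and suppose that \eqref{eq:traces} holds for smaller sizes. Set
\[
\delta(T)=\tr_{\rP(N)}T-\sum_{2k<N}\sum_x n(k,x)\tr_{\rW_{k,x}(N)}T.
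\]
Let $K$ be the ideal of $\eptl_N(\beta)$ spanned by the diagrams with fewer than $N$ through-lines. Such a diagram factors as $T_1T_2$ through $N'<N$ nodes, and in every family its trace equals that of $T_2T_1\in\eptl_{N'}(\beta)$. So $\delta$ vanishes on $K$.

Now $\delta$ is an integer combination of characters of distinct irreducible modules $L$ with $\Omega^N=1$. By the density theorem, the image of $K$ in $\bigoplus_L\End(L)$ is the sum of the blocks on which $K$ acts non-trivially. Hence only modules annihilated by $K$ have non-zero coefficients. As $\eptl_N(\beta)/K=\Cb[\Omega^{\pm1}]$, these are modules $\rW_{N/2,x}(N)$ with $x^N=1$, and their coefficients are the integers $n(N/2,x)$.
\eproof

Multiplicities can be negative. For generic $q$, the vacuum module has $n(0,-q)=1$ and $n(1,-1)=-1$.

\paragraph{Conformal characters.} Let $\tau=\tau_1+\ir\tau_2$ with $\tau_2>0$, let $\eta$ be Dedekind's function, and take $\Rea b>0$. We set
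\begin{equation}\label{eq:char}
\chi_{k,x}(\tau)=\frac1{|\eta(\tau)|^2}\sum_{\mu:\ e^{\ir\pi\mu}=x}e^{2\ir\pi(\tau P_-^2-\bar\tau P_+^2)},
\qquad P_\pm=\frac{\mu}{2b}\pm\frac{bk}2,
\end{equation}
and $Z=\sum_{k,x}n(k,x)\chi_{k,x}$. In Kac's notation, the term $\mu$ in \eqref{eq:char} is the character of a pair of Verma modules with weights $(h_{\mu,k},h_{\mu,-k})$. These are the interchiral characters of loop models \cite{RJS}. The two Pasquier--Saleur characters \cite{PS} of $\rW_{k,x}$ on the square lattice, which appear in \cite[Section 6.2]{IMD24}, are $\chi_{k,x}\pm\chi_{k,-x}$. We take \eqref{eq:char} as a definition, and use no statement about scaling limits.

We call a spectrum \emph{admissible} if the sum over $(k,x,\mu)$ defining $Z$ converges absolutely for all $\tau$. For $k>0$, $\mu$ is real and the exponential in \eqref{eq:char} has modulus $\exp[-\pi\tau_2(\mu^2\Rea b^{-2}+k^2\Rea b^2)]$. So admissibility means that
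\begin{equation}\label{eq:admissible}
\sum_x|n(k,x)|=O(e^{\delta k^2})\qquad\text{for every }\delta>0.
\end{equation}

%%%%%%%%%%%%%%%%%%%%
\section{The modular invariant spectra}\label{sec:spectra}
%%%%%%%%%%%%%%%%%%%%

In this section, we encode a spectrum in a function on $\Zb^2$, and show that the partition function is modular invariant only if this function is. We then express the result in terms of traces at finite size.

\subsection{Solution of the modular bootstrap}

Given a spectrum, we define an even function $C$ on $\Zb^2$ by
\begin{equation}\label{eq:C}
C(0,m')=G(m'),\qquad C(m,m')=C(-m,-m')=\sum_xn(\tfrac m2,x)\,x^{m'}\quad\text{for } m>0,
\end{equation}
with $G$ as in \eqref{eq:mult}. By Fourier inversion on $\Zb/2k\Zb$, the relations \eqref{eq:mult} are equivalent to
\begin{equation}\label{eq:gcd}
C(m,m')=G\big(\gcd(m,m')\big)\qquad\text{for all }(m,m')\in\Zb^2,
\end{equation}
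that is, to the invariance of $C$ under $SL(2,\Zb)$. Poisson summation over $\mu$, with the Gaussian integral \eqref{eq:theta} at $u=v=0$, gives
\begin{equation}
\chi_{k,x}=\frac{b}{2\sqrt{\tau_2}\,|\eta|^2}\sum_{m'\in\Zb}x^{m'}\,\Gamma_{2k,m'},
\qquad
\Gamma_{m,m'}(\tau)=\exp\Big(-\frac{\pi b^2|m\tau+m'|^2}{4\tau_2}\Big).
\end{equation}
This holds first for $|x|=1$, and then for all $x\in\Cb^\times$ by analytic continuation. For an admissible spectrum, we obtain the absolutely convergent expansion
\begin{equation}\label{eq:ZC}
Z=\frac{b}{4\sqrt{\tau_2}\,|\eta|^2}\sum_{(m,m')\in\Zb^2}C(m,m')\,\Gamma_{m,m'}.
\end{equation}
Infinite sums of Gaussians can satisfy non-trivial identities, so it is not obvious that $Z$ determines $C$. The following statement is proved in Appendix~\ref{app:indep}.

\begin{Proposition}\label{prop:indep}
Let $\Rea b^2>0$ and $4/b^2\notin\Zb$. Let $D$ be an even function on $\Zb^2$ such that $D(m,m')=O(e^{\delta(m^2+m'^2)})$ for every $\delta>0$. If $\sum D(m,m')\Gamma_{m,m'}(\tau)=0$ for all $\tau$, then $D=0$.
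\end{Proposition}

\noindent{\scshape Proof of Theorem~\ref{thm:spectra}.\ } The prefactor in \eqref{eq:ZC} is modular invariant, and
\begin{equation}
\Gamma_{m,m'}(\tau+1)=\Gamma_{m,m'+m}(\tau),\qquad \Gamma_{m,m'}(-1/\tau)=\Gamma_{m',-m}(\tau).
\end{equation}
So \eqref{eq:gcd} implies modular invariance, for every $b$. Conversely, suppose that $Z(-1/\tau)=Z(\tau)$. The function $D(m,m')=C(m,m')-C(-m',m)$ is even and satisfies $\sum D\,\Gamma=0$. It obeys the required bound by \eqref{eq:admissible}, and because $G$ grows at most exponentially. Hence $D=0$. Moreover $C(m,m'+m)=C(m,m')$, since $x^m=1$ in \eqref{eq:C}. Thus $C$ is invariant under two generators of $SL(2,\Zb)$.
\eproof

Suppose that the spectrum contains only integer values of $k$ and is symmetric under $x\mapsto-x$, as for the Potts model. Then $C$ is supported on $(2\Zb)^2$, and we may apply Proposition~\ref{prop:indep} with $2b$ in place of $b$. The theorem then holds under the weaker condition $1/b^2\notin\Zb$, which covers percolation at $b^2=2/3$.

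\subsection{Traces at finite size}

\begin{Proposition}\label{prop:lattice}
The spectrum of a height model is admissible and satisfies \eqref{eq:gcd}. Conversely, if the spectrum of an operator algebra $\rP$ satisfies \eqref{eq:gcd}, then $\dim\rP(N)=\tr f^N$ for all $N$.
\end{Proposition}
\proof Let $N>0$ and $M\ge0$, and write $(N,M)=g\,(r,r')$ with $g=\gcd(N,M)$. Each arc of a link state cuts off a boundary interval on the side away from the marked point. Recording the first node of each interval gives a bijection between the link states with $2k$ defects and the subsets of $\frac N2-k$ nodes. It commutes with rotations, and its inverse is the cyclic matching of parentheses.

A subset is fixed by $\Omega^M$ if it has period $g$. There are $\binom gs$ such subsets with $s$ elements per period, and for these $2k=(g-2s)r$. During the $M$ steps, $(g-2s)r'$ defects cross the dashed line, so the diagonal matrix element in $\rW_{k,x}(N)$ is $x^{(g-2s)r'}$. With \eqref{eq:traces} and \eqref{eq:C}, we obtain the first of the identities
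\begin{equation}\label{eq:cheb}
\tr_{\rP(N)}\Omega^M=\frac12\sum_{s=0}^g\binom gs\,C\big((g-2s)r,(g-2s)r'\big),
\qquad
\tr f^g=\frac12\sum_{s=0}^g\binom gs\,G(g-2s).
\end{equation}
The second is the binomial expansion of $\sum_yn(0,y)(y+y^{-1})^g$. If \eqref{eq:gcd} holds, the case $M=0$ gives $\dim\rP(N)=\tr f^N$.

In a height model, $\Omega$ rotates the closed walks with unit weight, so $\tr\Omega^M=\tr A^g=\tr f^g$. By induction on $g$ at fixed $(r,r')$, \eqref{eq:cheb} gives $C(gr,gr')=G(g)$. With evenness and periodicity in $m'$, this is \eqref{eq:gcd}. The multiplicities \eqref{eq:mult} grow at most exponentially, so the spectrum is admissible.
\eproof

%%%%%%%%%%%%%%%%%%%%
\section{The modular invariant operator algebras}\label{sec:class}
%%%%%%%%%%%%%%%%%%%%

In this section, we prove Theorem~\ref{thm:main}. Up to Section~\ref{sec:recon}, $\rP$ is a simple operator algebra that satisfies (iii). We use two features of the sequence $\tr f^N$. Its leading exponential has no polynomial prefactor, and this forces semisimplicity. The coefficient of this exponential is at least one, and this leaves room for only one simple object between any two heights.

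\subsection{The category of an operator algebra}

We draw an element of $\rP(N+N')$ in a box with $N$ legs below and $N'$ above, and regard it as a morphism $X^N\to X^{N'}$. Stacking and juxtaposing boxes defines a composition and a tensor product. Let $\cC$ be the monoidal category obtained by adjoining finite direct sums and images of idempotents. We write tensor products by juxtaposition, and $Z\sigma Z'$ for $\id_Z\otimes\sigma\otimes\id_{Z'}$. The unit object is $\one=X^0$, and we set
\begin{equation}
\nu(Y)=\dim\Hom(\one,Y),\qquad\text{so that}\qquad \nu(X^N)=\dim\rP(N).
\end{equation}

The morphism spaces are finite-dimensional and idempotents split. By the Krull--Schmidt theorem, each object is therefore a direct sum of indecomposable ones, with well-defined multiplicities $[Y:Y']$. Rotating the boxes by half a turn gives a duality, with $X^*=X$ and
\begin{equation}\label{eq:frob}
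\Hom(YZ,U)\simeq\Hom(Y,UZ^*)\simeq\Hom(Z,Y^*U).
\end{equation}

The commutative algebra $R=\End(\one)=\rP(0)$ is a product of local algebras $R_i$, indexed by a finite set $V$. Let $p_i$ be its primitive idempotents and $\xi_i:R\to\Cb$ its characters. Then $\one=\bigoplus_i\one_i$ and $\one_i\one_j=\delta_{ij}\one_i$. The category is the direct sum of the subcategories $\cC_{ij}=\one_i\,\cC\,\one_j$, between which there are no non-zero morphisms. The axioms give two further properties.
\begin{itemize}
\item[(P1)] For every $Y$, the pairing $(v,u)\mapsto\varepsilon(v\circ u)$ of $\Hom(Y,\one)$ with $\Hom(\one,Y)$ is non-degenerate.
\item[(P2)] For every non-zero morphism $\sigma$, there are objects $Z,Z'$ and morphisms $\phi,\psi$ such that $\psi\circ(Z\sigma Z')\circ\phi=\id_\one$.
\end{itemize}
Indeed, (P1) is (A4) for $Y=X^N$, and it passes to sums and summands. For (P2), consider all the morphisms of the form $\psi\circ(Z\sigma Z')\circ\phi$. This set is closed under addition, by taking direct sums of the objects $Z$ and $Z'$, and under composition and tensor product with any morphism. Every tangle is assembled from its arguments, cups and caps by these two operations. So the members of this set in the spaces $\Hom(\one,X^N)$ form an ideal of $\rP$. It is non-zero, as one sees by bending the legs of a non-zero matrix entry of $\sigma$. By simplicity, it contains $\id_\one$.

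\subsection{Growth of the multiplicities}

To avoid questions of periodicity, we work with the self-dual object
\begin{equation}
B=\one\oplus\one\oplus X.
\end{equation}
Its power $B^M$ is the direct sum over $N$ of $\binom MN2^{M-N}$ copies of $X^N$. Hence every object of $\cC$ is a summand of $B^M$ for all large $M$, and (iii) gives $\nu(B^M)=\tr(2+f)^M$.

Let $\rho$ be the spectral radius of $f$. It is an eigenvalue of $f$. This is clear if $\rho=0$. Otherwise it follows from Pringsheim's theorem, since $\sum_N\dim\rP(N)z^N=\tr(1-zf)^{-1}$ has non-negative coefficients and radius of convergence $1/\rho$. Every other eigenvalue $\alpha$ satisfies $|2+\alpha|<2+\rho$. Therefore
\begin{equation}\label{eq:growth}
\nu(B^M)=\big(w+o(1)\big)\,\lambda^M,\qquad \lambda=2+\rho,\qquad w\ge1,
\end{equation}
where $w$ is the algebraic multiplicity of $\rho$. This is the only consequence of (iii) that we use.

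\begin{Proposition}\label{prop:return}
There is a constant $\gamma>0$ such that $[B^M:\one_i]\ge\gamma\lambda^M$ for all $M\ge0$ and $i\in V$.
\end{Proposition}
\proof Fix $i$, and consider the linear forms
\begin{equation}
a\mapsto\xi_i\big(\psi\circ(ZaZ')\circ\phi\big)\qquad\text{on }R,\qquad\text{with }\phi:\one\to ZZ',\quad\psi:ZZ'\to\one.
\end{equation}
They form a linear subspace of the dual of $R$, again by taking direct sums. By (P2), they have no common zero other than $a=0$. So every linear form on $R$ is of this type, and we fix $Z,Z',\phi,\psi$ representing $\varepsilon$.

For any object $Y$, and any $u:\one\to Y$ and $v:Y\to\one$, we then have
\begin{equation}
\varepsilon(v\circ u)=\xi_i(\hat v\circ\hat u),\qquad \hat u=(ZuZ')\circ\phi,\qquad \hat v=\psi\circ(ZvZ').
\end{equation}
Take dual bases $u_s$ and $v_s$ for the pairing (P1). The matrix with entries $p_i\,(\hat v_s\circ\hat u_{s'})$ reduces to the identity modulo the maximal ideal of $R_i$, so it is invertible over $R_i$. This exhibits $\nu(Y)$ copies of $\one_i$ as a direct summand of $ZYZ'$.

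Choose $L$ so that $Z$ and $Z'$ are summands of $B^L$. With $Y=B^M$, we get $[B^{M+2L}:\one_i]\ge\nu(B^M)$. The claim follows from \eqref{eq:growth} for large $M$, and from $[B^M:\one_i]\ge1$ for the remaining values.
\eproof

\subsection{Semisimplicity}

\begin{Proposition}\label{prop:ss}
Every non-zero morphism between indecomposable objects of $\cC$ is invertible.
\end{Proposition}
\proof We use the category of arrows of $\cC$, whose objects are the morphisms of $\cC$ and whose morphisms are the commutative squares. It has finite-dimensional morphism spaces and split idempotents, so the Krull--Schmidt theorem applies to it. An invertible arrow is isomorphic to the identity of its source, and its summands are invertible.

Suppose that $\sigma:Y\to Y'$ is non-zero and not invertible, with $Y$ and $Y'$ indecomposable. Then $\sigma$ is an indecomposable arrow. It belongs to a single $\cC_{ij}$, so $\one_i\sigma\one_j\simeq\sigma$. Take $Z,Z',\phi,\psi$ as in (P2), and put $\sigma'=Z\sigma Z'$. The morphisms of arrows
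\begin{equation}
(\phi,\,\sigma'\circ\phi):\ \id_\one\to\sigma',\qquad (\psi\circ\sigma',\,\psi):\ \sigma'\to\id_\one
\end{equation}
compose to the identity. Thus $\id_\one$ is a direct summand of $\sigma'$. Choose $L$ so that $Z$ and $Z'$ are summands of $B^L$, let $\Phi$ be the additive functor $B^L\otimes-\otimes B^L$, and set $\Lambda=\lambda^{2L}$. Then $\id_\one$ is a summand of $\Phi(\sigma)$.

We decompose the iterates of $\sigma$ as
\begin{equation}\label{eq:arrows}
\Phi^n(\sigma)\simeq\sigma^{\oplus a_n}\oplus\id_{J_n}\oplus(\text{other summands}),
\end{equation}
where $a_n$ is the multiplicity of $\sigma$, and $\id_{J_n}$ collects all the invertible indecomposable summands. These two groups are disjoint because $\sigma$ is not invertible. By Proposition~\ref{prop:return},
\begin{equation}
a_n\ge[B^{Ln}:\one_i]\,[B^{Ln}:\one_j]\ge\gamma^2\Lambda^n,\qquad \nu\big(\Phi^n(\one)\big)\ge\gamma\Lambda^n.
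\end{equation}
Applying $\Phi$ to \eqref{eq:arrows}, we see that $\one^{\oplus a_n}\oplus\Phi(J_n)$ is a summand of $J_{n+1}$. By induction, $J_n$ has the summand $\bigoplus_{t<n}\Phi^{n-1-t}(\one)^{\oplus a_t}$, and so
\begin{equation}
\nu(J_n)\ge\gamma^3\,n\,\Lambda^{n-1}.
\end{equation}
On the other hand, $J_n$ is a summand of $\Phi^n(Y)$, and hence of $B^{2Ln+L'}$ for a fixed $L'$. So \eqref{eq:growth} gives $\nu(J_n)=O(\Lambda^n)$, a contradiction.
\eproof

The endomorphisms of an indecomposable object now form a finite-dimensional division algebra, which is $\Cb$. Thus $\cC$ is semisimple, its indecomposable objects are simple, and $R=\Cb^V$. This is a property of $\cC$, and it does not require the $\eptl_N(\beta)$-modules $\rP(N)$ to be semisimple.

\subsection{The number of simple objects}

Let $\cS_{ij}$ be the set of isomorphism classes of simple objects in $\cC_{ij}$. At this stage it could be infinite. It is not empty: by (P2), $\one$ is a summand of some $Z\one_jZ'$, so $\one_iZ\one_j\ne0$.

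\begin{Proposition}\label{prop:one}
Each set $\cS_{ij}$ has exactly one element.
\end{Proposition}
\proof Let $\mathcal H$ be the real Hilbert space with orthonormal basis $\bigcup_{i,j}\cS_{ij}$. Each object $Y$ defines a finitely supported vector $[Y]$, with $\langle[Y],[Y']\rangle=\dim\Hom(Y,Y')$. By \eqref{eq:frob}, the operator $\hat B:[Y]\mapsto[BY]$ is symmetric on finitely supported vectors, and $\|\hat B^M[Y]\|^2=\nu(Y^*B^{2M}Y)=O(\lambda^{2M})$. For a finitely supported unit vector $v$, the Cauchy--Schwarz inequality gives $\|\hat B^Mv\|^2\le\|\hat B^{2M}v\|$. Hence
\begin{equation}
\|\hat Bv\|\le\limsup_{n\to\infty}\|\hat B^{2^n}v\|^{1/2^n}\le\lambda.
\end{equation}
So $\hat B$ extends to a self-adjoint operator of norm at most $\lambda$. By the mean ergodic theorem, the Ces\`aro means of $(\hat B/\lambda)^M$ converge strongly to the orthogonal projector $\Pi$ on $\ker(\hat B-\lambda)$.

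Set $w_i=\langle[\one_i],\Pi[\one_i]\rangle$. It is the Ces\`aro limit of $\lambda^{-M}[B^M:\one_i]$. Since $\nu(B^M)=\sum_i[B^M:\one_i]$, Proposition~\ref{prop:return} and \eqref{eq:growth} give
\begin{equation}\label{eq:wi}
w_i>0,\qquad \sum_iw_i=w\ge1.
\end{equation}
For $Y\in\cS_{ij}$ we have $\one_iY=Y$, so $[B^MY:Y]\ge[B^M:\one_i]$. In the limit,
\begin{equation}\label{eq:diag}
\langle[Y],\Pi[Y]\rangle\ge w_i .
\end{equation}

Fix $j$, and let $\mathcal H_j$ be the closed span of $\bigcup_i\cS_{ij}$. It is invariant under $\hat B$. The matrix of $\hat B$ on $\mathcal H_j$ has non-negative entries and is irreducible. Indeed, for two basis elements $Y$ and $Y'$, the object $Y^*Y$ contains $\one_j$, so $Y'$ is a summand of $(Y'Y^*)Y$, and therefore of some $B^MY$.

If $v\in\mathcal H_j$ is a non-zero eigenvector for $\lambda$, and $|v|$ is the vector of the absolute values of its entries, then
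\begin{equation}
\lambda\|v\|^2=\langle v,\hat Bv\rangle\le\langle|v|,\hat B|v|\rangle\le\lambda\|v\|^2.
\end{equation}
So $|v|$ is an eigenvector too, and by irreducibility it has no zero entry. Two independent eigenvectors would have a non-zero combination with a zero entry. Thus $\Pi$ has rank at most one on $\mathcal H_j$. Taking its trace, and using \eqref{eq:diag} and \eqref{eq:wi}, we find
\begin{equation}
1\ \ge\ \tr_{\mathcal H_j}\Pi\ \ge\ \sum_i|\cS_{ij}|\,w_i\ \ge\ \sum_iw_i\ \ge\ 1.
\end{equation}
All these inequalities are equalities. As each $w_i$ is positive, $|\cS_{ij}|=1$.
\eproof

\subsection{Reconstruction of the graph}\label{sec:recon}

\paragraph{The spaces of edges.} Fix $o\in V$, and let $U_i$ be the simple object of $\cC_{oi}$. By Proposition~\ref{prop:one}, $U_i^*U_i$ and $U_iU_i^*$ are multiples of $\one_i$ and $\one_o$. By \eqref{eq:frob}, both multiplicities equal $\dim\End(U_i)=1$. It follows from \eqref{eq:frob} again that $U_i^*U_j$ is the simple object of $\cC_{ij}$. We fix isomorphisms $\kappa_i:U_i^*U_i\to\one_i$, and define a functor from $\cC$ to $(V\times V)$-graded vector spaces by
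\begin{equation}
\cF(Y)_{ij}=\Hom(\one_o,\,U_iYU_j^*).
\end{equation}
It sends $U_i^*U_j$ to a line in degree $(i,j)$, so it is an equivalence. All objects of $\cC_{oo}$ are multiples of $\one_o$, so juxtaposition followed by $\kappa_j$ gives natural isomorphisms
\begin{equation}
\bigoplus_j\cF(Y)_{ij}\otimes\cF(Y')_{jl}\ \to\ \cF(YY')_{il}.
\end{equation}
They are associative, because the two maps $\kappa$ in a triple product act on different tensor factors. Hence $\cF$ is a monoidal equivalence. With $E_{ij}=\cF(X)_{ij}$, it identifies
\begin{equation}\label{eq:walks}
\rP(N)=\bigoplus_{i_1,\dots,i_N}E_{i_1i_2}\otimes E_{i_2i_3}\otimes\dots\otimes E_{i_Ni_1}.
\end{equation}

The cap $X^2\to\one$ becomes a collection of bilinear forms $g_{ij}:E_{ij}\times E_{ji}\to\Cb$. Since a strand with a zigzag can be straightened, these forms are non-degenerate and determine the cup. Its component $\sum_s y_s\otimes y^s$ in $E_{ji}\otimes E_{ij}$ is characterised by
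\begin{equation}\label{eq:cup}
\sum_s g_{ij}(e,y_s)\,y^s=e\qquad\text{for all }e\in E_{ij}.
\end{equation}
So $A_{ij}=\dim E_{ij}$ is a symmetric matrix. Its graph is connected, because no $\cC_{ij}$ is zero. As every tangle is assembled from its arguments, cups and caps, all the maps $\rP_T$ are determined by the spaces $E_{ij}$ and the forms $g_{ij}$.

\paragraph{The eigenvector.} For $A_{ij}\ne0$, define an automorphism $\theta_{ij}$ of $E_{ij}$ by $g_{ji}(y,e)=g_{ij}(\theta_{ij}e,y)$. One step of rotation sends $u\in\Hom(\one,X^N)$ to $(\mathrm{cap}\otimes\id_{X^N})\circ(XuX)\circ\mathrm{cup}$. By \eqref{eq:cup}, it acts on \eqref{eq:walks} as
\begin{equation}
e_1\otimes e_2\otimes\dots\otimes e_N\ \mapsto\ e_2\otimes\dots\otimes e_N\otimes\theta_{i_1i_2}e_1 .
\end{equation}
Its $N$-th power is the identity by (A1). For $N=2$, this reads $\theta_{ij}\otimes\theta_{ji}=1$, so every $\theta_{ij}$ is a scalar. For general $N$, it says that the product of these scalars along any closed walk is one. Therefore
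\begin{equation}
\theta_{ij}=d_i/d_j\qquad\text{for some } d\in(\Cb^\times)^V.
\end{equation}
The rescaled forms $g'_{ij}=(\sqrt{d_i}/\sqrt{d_j})\,g_{ij}$ satisfy $g'_{ji}(y,e)=g'_{ij}(e,y)$. They all become identity matrices if we choose dual bases of $E_{ij}$ and $E_{ji}$ for $i\neq j$, and an orthonormal basis of $E_{ii}$. Thus the maps $\rP_T$ are determined up to isomorphism by $A$ and the ratios $d_i/d_j$.

By \eqref{eq:cup}, a loop with $p_j$ inside and $p_i$ outside has the value $A_{ij}d_j/d_i$. This is the first relation in \eqref{eq:invariants}, and $f\cdot1=\beta\cdot1$ becomes $Ad=\beta d$. Axiom (A3) gives $\varepsilon(p_i\,fp_j)=\varepsilon(p_j\,fp_i)$, so $\varepsilon(p_i)/d_i^2$ takes the same value at adjacent vertices. This value is non-zero by (A4), and we rescale $d$ to make it one. Then both relations \eqref{eq:invariants} hold in $\rP$.

\paragraph{Identification.} These relations show that $(A,d)$ can be read from the algebra $\rP(0)$, the map $f$ and the form $\varepsilon$. If $f_{ij}$ is the matrix of $f$ in the basis of primitive idempotents, then $A_{ij}^2=f_{ij}f_{ji}$, $d_j/d_i=f_{ij}/A_{ij}$ along the edges, and $d_i^2=\varepsilon(p_i)$. This fixes $(A,d)$ up to relabelling and a global sign. We have shown that a simple operator algebra satisfying (iii) is determined up to isomorphism by this invariant. The height model $\rH_{A,d}$ is simple, satisfies (iii) since it has $\tr A^N$ closed walks of length $N$, and has the same invariant. Hence $\rP\simeq\rH_{A,d}$.

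\subsection{Proof of the classification}

\noindent{\scshape Proof of Theorem~\ref{thm:main}.\ } We saw in Section~\ref{sec:height} that (i) implies (ii). Assume (ii), and consider a torus with $N$ parallel non-contractible loops. Cutting it across the loops gives the amplitude $\dim\rP(N)$, and cutting it parallel to them gives $\tr f^N$. So (ii) implies (iii). We have just proved that (iii) implies (i), together with the uniqueness of $(A,d)$. Finally, Proposition~\ref{prop:lattice} and Theorem~\ref{thm:spectra} show that (i) implies (iv), and that (iv) implies (iii).
\eproof

Simplicity cannot be omitted. The tensor product of a height model with $\Cb[t]/(t^2)$, where $\varepsilon$ extracts the coefficient of $t$, satisfies (A1)--(A4) and (iii) but has nilpotent elements in $\rP(0)$.

%%%%%%%%%%%%%%%%%%%%
\section{The allowed loop weights}\label{sec:weights}
%%%%%%%%%%%%%%%%%%%%

In this section, we derive the arithmetic conditions on $\beta$, and place some known models in the classification.

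\subsection{Existence of operator algebras and of spectra}

\noindent{\scshape Proof of Theorem~\ref{thm:arith}.\ } (a) By Theorem~\ref{thm:main}, $\beta$ is an eigenvalue of a symmetric integer matrix, so it is a totally real algebraic integer. Conversely, every totally real algebraic integer is an eigenvalue of the adjacency matrix of a finite graph, by a theorem of Estes \cite{Es}, see also \cite{Sa}. Take such a graph for $\beta$ with as few vertices as possible. It is connected. No eigenvector for $\beta$ has a zero entry, since otherwise the corresponding vertex could be deleted. In particular $\beta$ is a simple eigenvalue, and the height model has a unique vacuum.
\medskip

(b) For a modular invariant spectrum with integer multiplicities, \eqref{eq:gcd} gives $G(m)=C(m,0)\in\Zb$ for all $m\ge0$. So the rational function
\begin{equation}
\sum_{m\ge0}G(m)z^m=\sum_yn(0,y)\Big(\frac1{1-yz}+\frac1{1-z/y}\Big)
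\end{equation}
has integer Taylor coefficients. By Fatou's lemma \cite{Fa}, the inverses of its poles are then algebraic integers. If $n(0,-q)\ne0$, these include $-q$ and $-q^{-1}$, whose sum is $\beta$.

Conversely, let $\beta$ be an algebraic integer. Let $y_0>1$ be large, with $y_0+y_0^{-1}\in\Zb$. Set $n(0,y)=1$ if $y+y^{-1}$ is either $y_0+y_0^{-1}$ or a Galois conjugate of $\beta$, and $n(0,y)=0$ otherwise. Define the other multiplicities by \eqref{eq:mult}. This spectrum is admissible and modular invariant. The number $G(j)$ is the $j$-th power sum of the roots of a monic integer polynomial. By the Gauss congruences for such power sums \cite{St}, the numbers $a_e$ defined by $G(j)=\sum_{e|j}e\,a_e$ are integers. Substituting in \eqref{eq:mult}, we find
\begin{equation}
n(k,x)=\sum_{e|2k,\ x^e=1}a_e .
\end{equation}
The roots other than $y_0$ are bounded independently of $y_0$. So for $y_0$ large, $|G(j)-y_0^j|\le\frac12y_0^j$ for all $j\ge1$. M\"obius inversion then gives $e\,a_e\ge\frac12y_0^e-\frac32\sum_{j=1}^{e-1}y_0^j$, which is positive if $y_0>4$.
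\eproof

\subsection{Examples}

\paragraph{The A-D-E models.} If all the eigenvalues of $f$ lie in $(-2,2)$, the graph in Theorem~\ref{thm:main} has norm less than $2$. It is then a Dynkin diagram of type A, D or E, or a tadpole \cite{GHJ}. The tadpoles are excluded if $\rP(N)=0$ for odd $N$. We recover Pasquier's list.

\paragraph{The O($n$) and Potts models.} If the identity is the only operator without legs, the graph has a single vertex. Then $\beta=n$ is a non-negative integer, and $\rP(N)=(\Cb^n)^{\otimes N}$ is the O($n$) chain. The $Q$-state Potts model corresponds to the star with $Q$ edges.

Theorem~\ref{thm:spectra} also applies to non-integer $n$ and $Q$. For the diagonal part $\rW_{0,-q}$, it gives
\begin{equation}
n(\tfrac12,1)=\beta,\qquad n(1,1)=\tfrac12\beta(\beta+1)-1,\qquad n(1,-1)=\tfrac12\beta(\beta-1)-1,\qquad\dots
\end{equation}
These are the multiplicities of the O($n$) model, the last $-1$ accounting for the radical of $\rW_{0,-q}$. For the diagonal part $\rW_{0,-q}+\rW_{0,q}+(Q-1)\rW_{0,\ir}$ with $Q=\beta^2$, it gives the Potts multiplicities $n(1,\pm1)=-1$, $n(2,\pm1)=\frac12Q(Q-3)$, and so on.

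\paragraph{An irrational model.} The data
\begin{equation}
A=\begin{pmatrix}1&1\\1&3\end{pmatrix},\qquad d=(1,\,1-\sqrt2),\qquad\beta=2-\sqrt2
\end{equation}
define a modular invariant operator algebra with a unique vacuum and $0<\beta<2$. The conjugate $2+\sqrt2$ exceeds $2$, so $q$ is not a root of unity. The numbers in $\Zb[\sqrt2]$ already give a dense set of such loop weights.

\paragraph{Spectra without an algebra.} For $\beta=2^{1/3}$, there are modular invariant spectra with non-negative integer multiplicities and $n(0,-q)=1$. An operator algebra with such a spectrum would be simple by Proposition~\ref{prop:vacuum}. Since $\beta$ is not totally real, none exists.

%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}\label{sec:concl}
%%%%%%%%%%%%%%%%%%%%

We have shown that associativity of the fusion product, a unique vacuum and one identity on the torus characterise the height models, at every loop weight. The heights, the graph and the consistency in higher genus all follow from these axioms. The conditions on $\beta$ come in two steps: modular invariance with integer multiplicities makes it an algebraic integer, and the existence of a product makes it totally real.
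\medskip

Three questions remain outside the scope of these results. First, our operator algebras are diagrammatic, as is the fusion of \cite{IMD24,IMD25}. We do not construct their correlation functions in the continuum, where the amplitudes would have to be combined with conformal blocks as proposed in \cite{RJS}. Second, for $4/b^2\in\Zb$ the equivalence of (i), (ii) and (iii) holds, but we do not claim that (iv) implies them. Third, Theorem~\ref{thm:main} concerns ordinary vector spaces. Theorem~\ref{thm:spectra} applies equally to superdimensions and to dimensions in Deligne categories, but Section~\ref{sec:class} relies on the positivity of multiplicities. A classification in those settings would need a different argument.

\appendix
%%%%%%%%%%%%%%%%%%%%
\section{Linear independence of the Gaussian terms}\label{app:indep}
%%%%%%%%%%%%%%%%%%%%

In this appendix, we prove Proposition~\ref{prop:indep}. We introduce two elliptic variables, and show that a linear relation gives the resulting function two incompatible periodicities.
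\medskip

\noindent{\scshape Proof of Proposition~\ref{prop:indep}.\ } Put $t=4/b^2$ and $P_\pm=\mu/(2b)\pm bm/4$. For $u,v\in\Cb$, let $y=(u+v)/b$ and $z=b(v-u)/4$, and define
\begin{align}
\vartheta_{m,m'}(\tau;u,v)&=\int_{\mathbb R}\mathrm d\mu\ e^{2\ir\pi(\tau P_-^2-\bar\tau P_+^2+uP_-+vP_+)}\,e^{-\ir\pi m'\mu}\nonumber\\
&=\frac b{\sqrt{\tau_2}}\,\exp\Big(-\frac{\pi}{t\tau_2}\big[(m\tau_2)^2+(m\tau_1+m'-y)^2\big]+2\ir\pi mz\Big).\label{eq:theta}
\end{align}
At $u=v=0$, this equals $b\,\Gamma_{m,m'}/\sqrt{\tau_2}$. Since $\Rea t^{-1}>0$, the series
\begin{equation}
\Theta(\tau;u,v)=\sum_{m,m'}D(m,m')\,\vartheta_{m,m'}(\tau;u,v)
\end{equation}
converges locally uniformly together with all its derivatives, and it is entire in $(u,v)$. By hypothesis, $\Theta(\tau;0,0)=0$ for all $\tau$.

The integral in \eqref{eq:theta} gives the heat equations
\begin{equation}
\partial_u^2\Theta=2\ir\pi\,\partial_\tau\Theta,\qquad \partial_v^2\Theta=-2\ir\pi\,\partial_{\bar\tau}\Theta .
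\end{equation}
So the Taylor coefficients of $\Theta$ at $u=v=0$ that have even order in both variables vanish. As $D$ is even, we also have $\Theta(\tau;-u,-v)=\Theta(\tau;u,v)$. Only monomials that are odd in both variables remain, and hence
\begin{equation}\label{eq:odd}
\Theta(\tau;-u,v)=-\Theta(\tau;u,v).
\end{equation}

Each $\vartheta_{m,m'}$ is invariant under $(u,v)\mapsto(u-2/b,\,v+2/b)$, which fixes $y$ and sends $z$ to $z+1$. By \eqref{eq:odd}, $\Theta$ is then also invariant under $(u,v)\mapsto(u+2/b,\,v+2/b)$, which fixes $z$ and sends $y$ to $y+t$. At $\tau=\ir$, we have
\begin{equation}
\Theta=b\sum_m e^{2\ir\pi mz-\pi m^2/t}\,H_m(y),\qquad
H_m(y)=e^{-\pi y^2/t}\sum_{m'}D(m,m')\,e^{-\pi m'^2/t}\,e^{2\pi m'y/t}.
\end{equation}
Taking Fourier coefficients in $z$ gives the first of the relations
\begin{equation}
H_m(y+t)=H_m(y),\qquad H_m(y+\ir t)=e^{\pi t-2\ir\pi y}\,H_m(y).
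\end{equation}
The second follows directly from the expression of $H_m$. Computing $H_m(y+t+\ir t)$ in both orders, we find $(e^{-2\ir\pi t}-1)H_m=0$. As $t\notin\Zb$, every $H_m$ vanishes. Finally, $e^{\pi y^2/t}H_m(y)$ is an absolutely convergent Fourier series on the line $y\in\ir t\,\mathbb R$, with coefficients $D(m,m')e^{-\pi m'^2/t}$. Therefore $D=0$.
\eproof

\end{document}
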